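\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thm*}{Theorem}
\newtheorem{customthm}{Theorem}
\newenvironment{numthm}[1]{\renewcommand\thecustomthm{#1}\customthm}{\endcustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{qn*}{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\scl}{scl}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\LO}{\mathcal{LO}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\title{Comeagre orbits in minimal flows on sparse graphs}
\author{Claude}
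\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsankov asked whether the automorphism groups of the sparse graphs $M_1$, $M_0$, $M_F$ given by Hrushovski constructions have non-trivial metrisable minimal flows with a comeagre orbit. We show that all three do. For $M_0$ and the $\omega$-categorical graph $M_F$, such a flow can be found inside the flow of linear orders. Sullivan showed that this is impossible for $M_1$, and we extend his theorem to a restriction on arbitrary minimal flows of $\Aut(M_1)$: if an orbit is non-meagre, then the flow is metrisable, and the stabiliser of a point of that orbit is transitive on the strong embeddings of each finite graph without $4$-cycles.
\end{abstract}

\maketitle

\section{Introduction}

The correspondence of Kechris, Pestov and Todor\v{c}evi\'{c} \cite{KPT05}, extended in \cite{NVT13}, computes the universal minimal flows of many automorphism groups by means of structural Ramsey theory. The flows obtained from precompact Ramsey expansions are metrisable, and this has a strong consequence.

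\begin{thm*}[\cite{Zuc16}, \cite{BMT17}, with \cite{AKL14}]
If the universal minimal flow of a Polish group $G$ is metrisable, then every minimal $G$-flow has a comeagre orbit.
\end{thm*}

Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{EHN19} found that Hrushovski's sparse graphs behave differently. We consider three of these graphs, defined in Section \ref{background}: the ab initio construction $M_0$ of \cite{Hru93}, its acyclic version $M_1$ from \cite{Eva03}, and the $\omega$-categorical construction $M_F$. Write $\Or(M)$ for the $\Aut(M)$-flow of orientations of $M$ with all out-degrees at most $2$, and $\LO(M)$ for the flow of linear orders on $M$.

\begin{thm*}[{\cite[Theorem 5.2]{EHN19}; see \cite{Sul25} for the inclusion of $M_1$}]
For $M=M_1,M_0,M_F$, every orbit of every minimal subflow of $\Or(M)$ is meagre.
\end{thm*}

This led to the following question, recorded in the concluding remarks of \cite{EHN19} and in \cite{Sul25}.

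\begin{qn*}[Tsankov]
For $M=M_1,M_0,M_F$, is there a non-trivial metrisable minimal $\Aut(M)$-flow with a comeagre orbit?
\end{qn*}

The closest earlier work is that of Sullivan, who ruled out a natural family of candidates.

\begin{thm*}[{\cite[Theorem 4.1]{Sul25}}]
Every orbit of every minimal subflow of $\LO(M_1)$ is meagre.
\end{thm*}

He left open whether the same holds for $M_0$ and $M_F$; his thesis \cite{Sul22} has partial results for $M_0$. We answer Tsankov's question in all three cases.

\begin{thm}\label{main}
For each of $M=M_1,M_0,M_F$, the group $\Aut(M)$ has a non-trivial metrisable minimal flow with a comeagre orbit.
\end{thm}

For $M_1$ the example is explicit: it is the space of all ways to put a circular order on the triangles through each edge (Proposition \ref{books}). For the other two graphs we show that the analogue of Sullivan's theorem is false.

\begin{numthm}{\ref{LOthm}}
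For $M=M_0,M_F$, the flow $\LO(M)$ has a non-trivial minimal subflow with a comeagre orbit.
\end{numthm}

For $M_1$, on the other hand, the two meagreness theorems above are special cases of a statement about all minimal flows.

\begin{numthm}{\ref{M1thm}}[short form]
Let $X$ be a minimal $\Aut(M_1)$-flow, and let $K$ be the stabiliser of a point with non-meagre orbit. Then $K$ is coprecompact and $X$ is metrisable. If $A$ is a finite graph without $4$-cycles, then any two strong embeddings $A\to M_1$ lie in the same $K$-orbit.
\end{numthm}

Taking $A$ to be an edge, we see that $K$ preserves neither a linear order nor an orientation. The full statement bounds the number of $K$-orbits for every $A$. The flow of circular orders shows that the hypothesis on $4$-cycles cannot be dropped.

To prove Theorem \ref{LOthm}, we require each permitted finite ordered graph to occur inside every strong copy of a large expander built for that purpose. Making patterns recur one at a time is a familiar way to construct minimal subshifts, and placing copies of a graph along a structure of high girth recalls \cite{NR78}. The new point is that sparsity gives each copy of the expander a private region, so that all the requirements can be met at once. The proof of Theorem \ref{M1thm} takes from \cite{EHN19} and \cite{Sul25} the idea of forcing two incompatible orientations, and from \cite{Sul25} the use of admissible orders and of many vertices with the same two neighbours. Its new ingredient is a gadget which forces an orientation when nothing is known about the flow.

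As in \cite{Sul25}, we treat $2$-sparse graphs only. We do not classify the minimal flows with a comeagre orbit, and we do not decide whether $\LO(M_0)$ and $\LO(M_F)$ also have minimal subflows in which all orbits are meagre.

\section{Background}\label{background}

The material in this section is standard; see \cite{EHN19} for strong classes and their Fra\"{i}ss\'{e} limits. Flows are compact Hausdorff, and a flow is \emph{non-trivial} if it has more than one point.

\subsection{Graphs and orientations}

We identify a set of vertices with the subgraph it induces. The \emph{predimension} of a finite graph $A$ is $\delta(A)=2|A|-|E(A)|$. A \emph{$2$-orientation} is an orientation with all out-degrees at most $2$. We write $u\to v$ for a directed edge, and say that a vertex of out-degree $j$ has $2-j$ \emph{free slots}. For a finite subset $T$ of a $2$-oriented graph,
\begin{equation}\label{count}
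\delta(T)=\#\{\text{free slots at vertices of }T\}+\#\{\text{edges directed out of }T\}.
\end{equation}
A set is \emph{successor-closed} if no edge is directed out of it, and $\scl(T)$ is the least successor-closed set containing $T$.

\subsection{Sparse graphs: \texorpdfstring{$\mc C_0$, $\mc C_F$ and $\mc C_1$}{C0, CF and C1}}

The class $\mc C_0$ consists of the finite graphs all of whose subgraphs have $\delta\ge0$; equivalently, those with a $2$-orientation. We write $A\le_s B$ if $\delta(T)\ge\delta(A)$ whenever $A\sub T\sub B$. This holds iff $A$ is successor-closed in some $2$-orientation of $B$.

The class $\mc C_F$ consists of the finite graphs whose non-empty subgraphs $T$ satisfy $\delta(T)\ge F(|T|)$. We write $A\le_d B$ if $\delta(T)>\delta(A)$ whenever $A\subsetneq T\sub B$. We make the usual assumptions on the control function (see \cite[Sections 4 and 5]{EHN19}): $F$ is increasing and unbounded with $F(0)=0$ and $F(x)=O(\log x)$; the class $(\mc C_F,\le_d)$ has free amalgamation and contains an edge; and $\{v\}\le_d A$ for all $v\in A\in\mc C_F$. It follows that non-empty members of $\mc C_F$ have $\delta\geq2$, and that $\mc C_F$ is closed under disjoint unions and under joining two disjoint graphs by one edge.

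The class $\mc C_1$ consists of the finite graphs with an acyclic $2$-orientation. We write $A\le_1B$ if $A$ is successor-closed in some acyclic $2$-orientation of $B$. Equivalently, $B$ can be \emph{peeled} down to $A$ by deleting one vertex at a time, each having degree at most $2$ when it is deleted.

These are free amalgamation classes, with limits $M_0$, $M_F$, $M_1$. We write $\le$ for whichever relation is in use, and call strong subsets and strong embeddings \emph{closed}. The relation $\le$ is transitive, and $A\le B$, $T\sub B$ imply $A\cap T\le T$. In the limit $M$, isomorphisms between finite closed sets extend to automorphisms. If $A\le M$ and $A\le B$, then $B$ has a closed embedding into $M$ over $A$; by free amalgamation, the image of $B\sm A$ can be made to avoid any given finite set. We write $\Emb(A,M)$ for the set of closed embeddings $A\to M$.

For $A\in\mc C_0$, let $Z(A)$ be the largest subset of predimension $0$. By \eqref{count}, in any $2$-orientation it consists of the vertices from which no free slot can be reached. Hence $Z(A)\le_s A$, and $A\le_s B$ implies $Z(A)=A\cap Z(B)$. For $A\in\mc C_F$ we have $Z(A)=\varnothing$.

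\subsection{Flows from reasonable expansions}

Let $(\mc C,\le)$ be one of the three classes, with limit $M$. Let $\mc D$ be an isomorphism-closed class of expansions of members of $\mc C$ by one relation, containing the empty structure. Consider the following conditions.
\begin{enumerate}[label=(E\arabic*)]
\item Closed substructures of members of $\mc D$ are in $\mc D$.
\item If $A^+\in\mc D$ and $A\le B\in\mc C$, then some expansion $B^+\in\mc D$ induces $A^+$ on $A$.
\item $\mc D$ has the amalgamation property for closed embeddings.
\end{enumerate}
Let $X(\mc D)$ be the space of expansions of $M$ which induce a member of $\mc D$ on every finite closed set.

\begin{lem}\label{criterion}
If \textup{(E1)--(E3)} hold, then $X(\mc D)$ is a metrisable $\Aut(M)$-flow with a comeagre orbit. It is minimal if each of its points contains a closed copy of each member of $\mc D$.
\end{lem}
\begin{proof}
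The space is closed and invariant in some $2^{M^k}$. By (E1) and (E2), every expansion in $\mc D$ of a finite closed subset of $M$ extends to a point of $X(\mc D)$, and these expansions give a basis of open sets. The last assertion now follows from homogeneity.

Given $A\le M$ and $A^+\le B^+\in\mc D$, consider the open set of points which either do not induce $A^+$ on $A$, or contain a closed copy of $B^+$ over $A$. It is dense: if a basic open set is given by $C^+\geq A^+$, amalgamate $C^+$ with $B^+$ over $A^+$ and embed the underlying graph in $M$ over $C$. There are countably many such sets, and any two points of their intersection are isomorphic by back-and-forth.
\end{proof}

\subsection{Expanders}

Random regular graphs have any prescribed girth with probability bounded away from $0$ \cite{Bol80}, and are expanders with probability tending to $1$ \cite{Bol88}. This gives the following.

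\begin{fact}\label{expanders}
For each $D\ge3$ there is $h>0$ such that, for every $g$, there are arbitrarily large $D$-regular graphs $W$ of girth greater than $g$ in which every $I\sub W$ is joined to $W\sm I$ by at least $h\min(|I|,|W\sm I|)$ edges.
\end{fact}

\section{Admissible orders}

We need two instances of the theorem of Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il on admissible orderings of free amalgamation classes with set-valued functions \cite[Theorem 1.4]{EHN21}. The first is worked out in \cite[Sections 3 and 4.1]{Sul25}. Write $u^\circ=\scl(u)\sm\{u\}$.

\begin{fact}\label{adm}
There are an acyclic $2$-orientation $\rho$ of $M_1$, in which each $\scl(u)$ is finite, and a linear order $\prec$ on $M_1$, with the following properties.
\begin{enumerate}
\item The group $H=\Aut(M_1,\rho,\prec)$ is extremely amenable.
\item Every isomorphism of ordered oriented graphs between finite successor-closed sets extends to an element of $H$.
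\item There is a linear order $\lhd$ on the isomorphism types of the ordered oriented graphs $\scl(u)$, with smaller graphs coming first, such that $u\prec v$ whenever $\scl(u)\lhd\scl(v)$, and also whenever $\scl(u)\cong\scl(v)$ and $u^\circ$ lexicographically precedes $v^\circ$.
\end{enumerate}
\end{fact}

A \emph{frame} is a translate of $(\rho,\prec)$ by an element of $\Aut(M_1)$. Every frame has the properties just listed.

\begin{lem}\label{twins}
In a frame, let $f:Y\to Y'$ be an isomorphism of oriented graphs between finite successor-closed sets. If $f$ preserves the order of any two vertices with the same out-neighbours, then $f$ extends to an automorphism of the frame.
\end{lem}
\begin{proof}
We show by induction on $|Y|$ that $f$ preserves the order. Take distinct $u,v\in Y$. If $u\in\scl(v)$, then $u\prec v$ and $fu\prec fv$ by (3). So suppose neither vertex is reachable from the other. By induction, $f$ preserves the order on each of $\scl(u)$, $\scl(v)$ and $u^\circ\cup v^\circ$. Thus if (3) decides the order of $u,v$, it decides that of $fu,fv$ in the same way. Otherwise $u^\circ=v^\circ$ and there is an ordered isomorphism $\scl(u)\to\scl(v)$. It sends $u$ to $v$ and must fix $u^\circ$ pointwise, so $u$ and $v$ have the same out-neighbours and the hypothesis applies.
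\end{proof}

For the second instance, let $\mc C_{00}=\{A\in\mc C_0:\delta(A)=0\}$. The closed subsets of a member of $\mc C_{00}$ are those of predimension $0$, and unions of closed subsets are closed. On adding the function which sends a vertex to the least closed set containing it, we therefore get a free amalgamation class whose substructures are the closed subsets. Then \cite[Theorem 1.4]{EHN21}, in the form of \cite[Theorem 2.12]{EHN19}, gives the following.

\begin{fact}\label{zero}
There is a class $\mc O$ of linear orderings of members of $\mc C_{00}$ which satisfies \textup{(E1)--(E3)} over $(\mc C_{00},\le_s)$ and has the expansion property: for each $Z^\prec\in\mc O$ there is $Z'\in\mc C_{00}$ such that every ordering of $Z'$ in $\mc O$ contains a closed copy of $Z^\prec$.
\end{fact}

\section{Minimal subflows of \texorpdfstring{$\LO(M_0)$ and $\LO(M_F)$}{LO(M0) and LO(MF)}}

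\begin{thm}\label{LOthm}
For $M=M_0,M_F$, the flow $\LO(M)$ has a non-trivial minimal subflow with a comeagre orbit.
\end{thm}

Throughout this section, $(\mc C,\le)$ is $(\mc C_0,\le_s)$ or $(\mc C_F,\le_d)$. A reader interested only in $M_F$ may ignore the sets $Z(A)$, which are then empty.

\subsection{Preparatory definitions and lemmas}

\begin{defn}
A graph $\Gamma\in\mc C$ is \emph{linked} if $\delta(\Gamma)\ge2$ and it has a $2$-orientation in which $\Gamma\sm Z(\Gamma)$ is strongly connected and every vertex of $Z(\Gamma)$ has an in-neighbour outside $Z(\Gamma)$.
\end{defn}

\begin{lem}\label{linked}
Every $P\in\mc C$ is closed in a linked graph.
\end{lem}
\begin{proof}
After adding an isolated vertex, we may assume $\delta(P)>0$. Fix a $2$-orientation of $P$, and let $u_1,\dots,u_s$ be the vertices with a free slot. Put $t=s+|P|$ and take $L\geq4$ large. Add a directed cycle $\Omega$ of length $tL$, with $t$ \emph{marked} vertices spaced $L$ apart. Of the marked vertices, $s$ are the $u_i$, and all other vertices of $\Omega$ are new. From the remaining $|P|$ marked vertices, direct one edge to each vertex of $P$, using each marked vertex once. Call the resulting $2$-oriented graph $\Gamma$.

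Let $T\sub\Gamma$. Each component $J$ of $T\sm P$ is a path, and by the spacing of the marked vertices it has at most $1+(|J|+1)/L$ edges to $P$. It therefore contributes at least $|J|-(|J|+1)/L\ge|J|/2$ to $\delta(T)$, so
\begin{equation}\label{ear}
\delta(T)\ge\delta(T\cap P)+\tfrac12|T\sm P|.
\end{equation}
Hence $P$ is closed in $\Gamma$, $Z(\Gamma)=Z(P)$ and $\delta(\Gamma)\ge2$. Every vertex of $P\sm Z(P)$ has a directed path to $\Omega$, and every vertex of $P$ has an in-neighbour on $\Omega$, so the orientation is as required.

It remains to check that $\Gamma\in\mc C_F$ when $\mc C=\mc C_F$. A minimal subgraph $T\notin\mc C_F$ has minimum degree at least $2$ and is not contained in $P$. It therefore contains an unmarked vertex of $\Omega$, and so contains $L-1$ consecutive unmarked vertices. By \eqref{ear}, $\delta(T)\ge(L-1)/2\ge F(|P|+tL)\geq F(|T|)$ for large $L$, a contradiction.
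\end{proof}

\subsection{Proof idea: an informal overview}

For each ordered linked graph $\Gamma^\prec$ which has not yet been excluded, we build a much larger graph $B$, called a hub, and require every closed copy of $B$ to contain $\Gamma^\prec$. This makes the flow minimal. A hub cannot straddle an amalgam, so the requirements are compatible with amalgamation.

The difficulty is to show that they can all be satisfied. Orient the ambient graph. A hub has very small predimension compared with its size, so by \eqref{count} very few edges leave it. Some copy of $\Gamma$ in the hub is then far from all these edges, and the hub can be recovered by following out-edges from this copy. Different hubs thus select copies which do not conflict, and we order these as prescribed.

\subsection{Hubs}

In an oriented graph, let $U_j(v)$ be the set of vertices reachable from $v$ by a directed path of length at most $j$.

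\begin{prop}\label{hub}
Let $\Gamma\in\mc C$ be linked, let $Z=Z(\Gamma)$ and let $g\in\mathbb N$. There are $B\in\mc C$ with $|B|>g$ and $Z(B)=Z$, an integer $r$, and a family of closed copies of $\Gamma$ over $Z$ in $B$, called \emph{places}, such that:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $B\sm Z$ is not covered by two proper closed subsets of $B$;
\item for each $2$-oriented graph $E$ containing $B$ as an induced subgraph, there is a place $Q$ such that, for every $v\in Q\sm Z$, the set $U_r(v)$ computed in $E$ is contained in $B$ but in no proper closed subset of $B$;
\item if $T\le B$ has at most $g$ vertices, is not the union of two proper closed subsets, and meets $Q\sm Z$ for a place $Q$, then $T\sub Q$.
\end{enumerate}
\end{prop}

We call $B$ a \emph{hub} for $\Gamma$ with parameter $g$ and radius $r$.

\begin{proof}
Put $q=\delta(\Gamma)$ and $\gamma=|\Gamma|$. Take $h$ from Fact \ref{expanders} with $D=2q$, and put $\eps=h/(4q+2h)$. Increase $g$ so that $\eps g>q$ and, if $\mc C=\mc C_F$, so that $F(\gamma x)\le\eps x$ for $x\ge g$. Let $W$ be a graph on $\{1,\dots,m\}$ given by Fact \ref{expanders}, with $m$ sufficiently large, and put
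\[d=\lceil(\log m)^2\rceil,\qquad r=\lceil(\log\log m)^2\rceil.\]

\emph{Step 1: an expander of predimension $0$.} Orient $W$ along an Euler tour, so that all in-degrees and out-degrees are $q$. Take the free amalgam over $Z$ of copies $\Gamma_1,\dots,\Gamma_m$ of $\Gamma$, each with the orientation showing that it is linked. For each arc $ij$ of $W$, add an edge, called a \emph{link}, from a free slot of $\Gamma_i$ to some vertex of $\Gamma_j\sm Z$, using each free slot once. All out-degrees are now $2$. Write $\delta^*$ for the predimension in this graph.

For a set $T$ of vertices, say that $i$ is \emph{met} if $T$ meets $\Gamma_i\sm Z$, and \emph{full} if $\Gamma_i\sub T$. Let $\nu(T)$ count the indices which are met, and $\mu(T)$ those which are not full. Call $T$ \emph{small} if $\nu(T)\le m/2$, and \emph{large} otherwise.

Let $I$ be the set of full indices, and let $p$ indices be met but not full. As $\Gamma$ is linked, each of these $p$ indices gives an edge directed out of $T$ with tail in $\Gamma_i\sm Z$ and head in $\Gamma_i$. At least $\frac h2\min(|I|,\mu(T))$ arcs of $W$ leave $I$. All but at most $qp$ of them end at an index which is not met, and so give links directed out of $T$. By \eqref{count}, we get $p\le\delta^*(T)$ and $\frac h2\min(|I|,\mu(T))\le q\delta^*(T)$. Since $\nu(T)=|I|+p$, it follows that
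\[\delta^*(T)\ge2\eps\min(\nu(T),\mu(T)).\]
If $T$ is small then $\mu(T)\ge\nu(T)$, and if $T$ is large then $\nu(T)\ge\mu(T)/2$.

Now delete $d$ links with tails in $d$ different $\Gamma_i$, and call the resulting graph $B'$. From here on $\delta$ is computed in $B'$. We have $\delta(B')=d$ and $\delta\ge\delta^*$, and counting free slots gives $\delta(T)\ge d-\mu(T)$. Therefore
\begin{equation}\label{bounds}
\delta(T)\ge\eps\nu(T)\ \text{ for small }T,\qquad
\delta(T)\ge\max\bigl(\eps\mu(T),\eps d/2\bigr)\ \text{ for large }T.
\end{equation}
In particular, $Z(B')=Z$.

\emph{Step 2: $B'\in\mc C$ and $\Gamma_i\le B'$.} Suppose $\nu(T)\le g$. By the girth of $W$, the links inside $T$ define a forest on the indices met by $T$. We claim that
\begin{equation}\label{leaf}
T\sm(\Gamma_j\sm Z)\le T\quad\text{whenever $j$ has degree at most $1$ in this forest.}
\end{equation}
Indeed, adding back a non-empty $U\sub T\cap(\Gamma_j\sm Z)$ raises the predimension by at least $\delta(U\cup Z)-1$. This is at least $0$ for $\mc C_0$, and at least $1$ for $\mc C_F$.

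Certainly $B'\in\mc C_0$. Let $\mc C=\mc C_F$ and $T\sub B'$. If $\nu(T)\le g$, then $T$ is built from subgraphs of $\Gamma$ by disjoint unions and joins along single edges, so $T\in\mc C_F$. If $T$ is small and $\nu(T)>g$, then $\delta(T)\ge\eps\nu(T)\ge F(\gamma\nu(T))\ge F(|T|)$. If $T$ is large, then $\delta(T)\ge\eps d/2\ge F(\gamma m)$, since $F(x)=O(\log x)$. Thus $B'\in\mc C_F$.

In either class, let $\Gamma_i\sub T\sub B'$. If $\nu(T)>g$, then $\delta(T)>q$ by \eqref{bounds}. If $\nu(T)\le g$, then applying \eqref{leaf} repeatedly with $j\ne i$ gives $\Gamma_i\le T$. Hence $\Gamma_i\le B'$.

\emph{Step 3: the hub.} Let $B$ be minimal under inclusion among the large subsets of $B'$ of predimension at most $d$. The places are the $\Gamma_i$ contained in $B$. By \eqref{bounds} there are at least $m-d/\eps$ of them, so $|B|>g$ and $Z(B)=Z$. A proper closed subset $T$ of $B$ has $\delta(T)\le\delta(B)\le d$. By minimality and \eqref{bounds},
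\begin{equation}\label{proper}
T\text{ is small and }|T\sm Z|\le\gamma d/\eps.
\end{equation}
This gives (H1).

For (H3), suppose $T\not\sub Q$. Then $T$ meets at least two indices. Choose one, $j$, of degree at most $1$ in the forest. By Step 2, $T$ is the union of the proper closed subsets $T\cap\Gamma_j$ and $T\sm(\Gamma_j\sm Z)$, a contradiction.

\emph{Step 4: proof of \textup{(H2)}.} Give $B$ the orientation induced by $E$. Call a vertex of $B$ \emph{leaky} if it has fewer than two out-neighbours in $B$. There are at most $d$ leaky vertices, none is in $Z$, and $Z$ is successor-closed. The graph $B\sm Z$ has maximum degree at most $\Delta=\gamma+2q$, so at most $d\Delta^{r+1}=m^{o(1)}$ of its vertices are within distance $r$, in $B\sm Z$, of a leaky vertex. Choose a place $Q$ containing none of these. For $v\in Q\sm Z$, the set $U_r(v)$ is then contained in $B$ and has no leaky vertex.

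Suppose $U_r(v)$ lies in a proper closed subset of $B$. Put $V_j=U_j(v)\cup Z$ and $a_j=|V_j\sm Z|$. By \eqref{proper}, $V_j$ is small for $j\le r$, and $a_r\le\gamma d/\eps$. For $1\le j\le r$, every edge directed out of $V_j$ has its tail in $V_j\sm V_{j-1}$. So \eqref{count} and \eqref{bounds} give
\[2(a_j-a_{j-1})\ge\delta(V_j)\ge\eps a_j/\gamma.\]
As $a_0=1$, we obtain $(1+\eps/(2\gamma))^r\le\gamma d/\eps$, which is false for large $m$.
\end{proof}

\subsection{The class of ordered graphs}

Call a linear ordering $A^\prec$ of $A\in\mc C$ \emph{grounded} if $Z(A)$ is an initial segment whose ordering belongs to the class $\mc O$ of Fact \ref{zero}. List the grounded orderings of linked graphs, up to isomorphism, as $\Gamma_0^\prec,\Gamma_1^\prec,\dots$, and put $Z_n=Z(\Gamma_n)$. By recursion we declare some indices $n$ \emph{active}, and give each active $n$ a hub $B_n$ and a requirement $(R_n)$.

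The index $n$ is active if $\Gamma_n^\prec$ satisfies $(R_j)$ for all active $j<n$. In that case, let $B_n$ be a hub for $\Gamma_n$, of radius $r_n$, whose parameter exceeds $|\Gamma_n|$ and $|B_j|$ for all active $j<n$. Given an ordered graph $A^\prec$, call a closed embedding $B_n\to A$ \emph{relevant} if it is order-preserving on $Z_n$. The requirement on $A^\prec$ is:
\begin{itemize}
\item[$(R_n)$] the image of every relevant embedding $B_n\to A$ contains a closed copy of $\Gamma_n^\prec$.
\end{itemize}
Let $\mc D$ be the class of grounded ordered graphs satisfying $(R_n)$ for all active $n$. Since $|B_j|>|\Gamma_n|$ for active $j\ge n$ when $n$ is active, we have $\Gamma_n^\prec\in\mc D$ iff $n$ is active. Clearly $\mc D$ satisfies (E1).

\begin{lem}\label{extension}
The class $\mc D$ satisfies \textup{(E2)}.
\end{lem}
\begin{proof}
Let $A^\prec\in\mc D$ and $A\le E\in\mc C$. Fix a $2$-orientation of $E$ in which $A$ is successor-closed. Extend the order on $Z(A)$ to an ordering of $Z(E)$ in $\mc O$. This already determines which embeddings $B_n\to E$ are relevant.

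Let $\mc J$ be the set of images of relevant embeddings which are not contained in $A$. For each $J\in\mc J$, fix a relevant embedding $B_n\to E$ with image $J$, and use it to identify $J$ with $B_n$. Write $r_J=r_n$, let $Q_J\sub J$ be a place given by (H2), and put $Q_J^-=Q_J\sm Z(E)=Q_J\sm Z(J)$.

First, $Q_J^-$ is disjoint from $A$. Indeed, for $v\in Q_J^-\cap A$ the set $U_{r_J}(v)$ would lie in the proper closed subset $A\cap J$ of $J$.

Second, if $J\ne J'$ and $v\in Q_J^-\cap Q_{J'}^-$, then $J\sub Q_{J'}$ or $J'\sub Q_J$. To see this, assume $r_J\le r_{J'}$. Then $U_{r_J}(v)\sub J\cap J'\le J$, so $J\sub J'$ by (H2). Thus $J$ is a copy of an earlier hub than $J'$, and $|J|$ is less than the parameter of $J'$. By (H1) for $J$ and (H3) for $J'$, we get $J\sub Q_{J'}$.

Let $\mc J_0$ consist of those $J\in\mc J$ which lie in no $Q_{J'}$. The sets $Q_J^-$ for $J\in\mc J_0$ are pairwise disjoint, and are disjoint from $A\cup Z(E)$. We can therefore order $E$, with $Z(E)$ as an initial segment, so as to extend $A^\prec$ and to make each $Q_J$ with $J\in\mc J_0$ a copy of the corresponding $\Gamma_n^\prec$.

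Consider a relevant embedding with image $J$. Its requirement is met if $J\sub A$ or $J\in\mc J_0$. Otherwise, choose a largest $J'\in\mc J$ with $J\sub Q_{J'}$. Then $J'\in\mc J_0$, so the ordered graph $Q_{J'}$ belongs to $\mc D$, and the requirement is met inside it.
\end{proof}

\begin{lem}\label{amalgamation}
The class $\mc D$ satisfies \textup{(E3)}.
\end{lem}
\begin{proof}
Let $A^\prec\le E_1^\prec,E_2^\prec$ in $\mc D$. For $\mc C_F$, let $E$ be the free amalgam of the graphs. For $\mc C_0$, first amalgamate $Z(E_1)^\prec$ and $Z(E_2)^\prec$ over $Z(A)^\prec$ in $\mc O$, obtaining an ordered graph $Z^*$. Let $E$ consist of $Z^*$ and the disjoint union of the sets $E_i\sm Z(E_i)$ over $A\sm Z(A)$, with the edges of $Z^*$, $E_1$ and $E_2$. Choose $2$-orientations of $E_1,E_2$ which agree on $A$ and make it successor-closed. Give $Z^*$ any $2$-orientation, and let the other vertices of $E$ keep their out-edges. The sets $Z(E_i)$ are successor-closed in $Z^*$, so this is a $2$-orientation of $E$ in which the $E_i$ are successor-closed induced subgraphs. Each vertex outside $Z^*$ still reaches a free slot, so $Z(E)=Z^*$.

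In both cases $E_1,E_2\le E$, and there is a grounded ordering of $E$ extending their orders. If $J\le E$ is a copy of a hub, then the closed subsets $J\cap E_1$ and $J\cap E_2$ cover $J\sm Z(J)$. By (H1), $J$ lies in $E_1$ or in $E_2$. Hence all the requirements hold in $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LOthm}]
By Lemma \ref{criterion}, $X(\mc D)$ is a subflow of $\LO(M)$ with a comeagre orbit. It is non-trivial, because some automorphism of $M$ exchanges two vertices.

For minimality, let $P^\prec\in\mc D$. By Lemmas \ref{linked} and \ref{extension}, $P^\prec$ has a closed embedding into $\Gamma_n^\prec$ for some active $n$. Take $Z'$ from Fact \ref{zero} for $Z_n^\prec$, and form $C\in\mc C$ by freely amalgamating a copy of $B_n$ to $Z'$ along each closed embedding $Z_n\to Z'$. (For $\mc C_F$, simply take $C=B_n$.) In any ordering of $C$ in $\mc D$, one of these embeddings preserves the order. The corresponding copy of $B_n$ contains a closed copy of $\Gamma_n^\prec$ by $(R_n)$. Since $C$ has a closed embedding into $M$, every point of $X(\mc D)$ contains a closed copy of $P^\prec$.
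\end{proof}

\section{Minimal flows of \texorpdfstring{$\Aut(M_1)$}{Aut(M1)}}

Let $G=\Aut(M_1)$. Given an acyclic $2$-orientation $\tau$ of a finite graph, partition the vertices of out-degree $2$ into \emph{twin classes} according to their pair of out-neighbours. Let $t(\tau)$ be the product of $|Q|!$ over the twin classes $Q$. If the graph has no $4$-cycle, then $t(\tau)=1$.

\begin{thm}\label{M1thm}
Let $X$ be a minimal $G$-flow, and let $K$ be the stabiliser of a point $\xi\in X$ with non-meagre orbit. For every $A\in\mc C_1$ and every acyclic $2$-orientation $\tau$ of $A$, the group $K$ has at most $t(\tau)$ orbits on $\Emb(A,M_1)$. In particular, $K$ is transitive on $\Emb(A,M_1)$ if $A$ has no $4$-cycle. Moreover, $K$ is coprecompact in $G$ and $X$ is metrisable.
\end{thm}

\begin{cor}
All orbits are meagre in every minimal subflow of $\LO(M_1)$ or $\Or(M_1)$, and in every non-trivial minimal subflow of $\Sigma^{\Emb(A,M_1)}$, where $\Sigma$ is compact Hausdorff and $A\in\mc C_1$ has no $4$-cycle.
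\end{cor}
\begin{proof}
The stabiliser of a point with non-meagre orbit reverses a closed edge, so it fixes no order or orientation. In the last case it fixes only constant maps, and these are fixed by $G$.
\end{proof}

We keep $X$, $\xi$ and $K$ as in Theorem \ref{M1thm} until the end of its proof.

\subsection{Preparatory definitions and lemmas}

The first lemma is the known fact that $K$ is presyndetic; see \cite{Zuc21}. We include a proof which does not assume metrisability.

\begin{lem}\label{syndetic}
For every finite $T\sub M_1$ there is a finite $B\le M_1$ such that, for every $g\in G$, some $k\in K$ satisfies $kT\sub gB$.
\end{lem}
\begin{proof}
Let $V$ be the pointwise stabiliser of $T$ in $G$. For $\eta\in G\xi$, the set $V\eta$ is non-meagre, since $V$ has countable index. As a continuous image of a Polish space, it is obtained from closed sets by the Souslin operation, so it has the Baire property \cite[29.14]{Kec95}. It is therefore comeagre in a non-empty open set $O_\eta$. If $\eta\in G\xi\cap O_\xi$, choose $v\in V$ with $v\eta\in O_\eta$. Both $V\eta$ and $V\xi$ are comeagre in the non-empty open set $O_\xi\cap v^{-1}O_\eta$, so $\eta\in V\xi$.

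By minimality, $X=\Phi O_\xi$ for some finite $\Phi\sub G$, and hence $G=\Phi VK$. Take $B\le M_1$ containing $\Phi T$. If $g^{-1}=\phi vk$, then $k^{-1}T=g\phi T\sub gB$.
\end{proof}

\begin{defn}
A frame is \emph{adapted} to a finite set $T\sub M_1$ if, whenever an automorphism of the frame maps a subset $T'\sub T$ into $T$, some element of $K$ agrees with it on $T'$.
\end{defn}

\begin{lem}\label{adapted}
Every finite $T\sub M_1$ has an adapted frame.
\end{lem}
\begin{proof}
Put $n=|T|$. Let $\chi$ be a $K$-invariant finite colouring of $M_1^n$ which gives different colours to the finitely many $K$-orbits meeting $T^n$. By Fact \ref{adm}(1), the orbit closure of $\chi$ contains an $H$-invariant colouring $\chi_0$. Take $B$ from Lemma \ref{syndetic}, and choose $g\in G$ with $\chi_0(\bar b)=\chi(g\bar b)$ for all $\bar b\in B^n$. Choose $k\in K$ with $kT\sub gB$, and put $f=g^{-1}k$. Then $\chi(\bar a)=\chi_0(f\bar a)$ for all $\bar a\in T^n$. So two tuples of $T^n$ in the same $f^{-1}Hf$-orbit have the same colour, and lie in the same $K$-orbit. The frame $f^{-1}(\rho,\prec)$ is as required.
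\end{proof}

\begin{defn}
An ordered pair $(u,v)$ is \emph{forced} if there is a finite $T$ such that $u\to v$ in every frame adapted to $T$. We then call $v$ a \emph{forced out-neighbour} of $u$. A vertex is \emph{saturated} if it has two forced out-neighbours.
\end{defn}

The set of forced pairs is $K$-invariant. A frame adapted to $T$ is adapted to every subset of $T$, so by Lemma \ref{adapted} each vertex has at most two forced out-neighbours. If $v$ is saturated and $u$ is any other neighbour of $v$, then $(u,v)$ is forced.

\subsection{Proof idea: an informal overview}

Above saturated vertices, we can force any acyclic orientation we like. If a closed vertex were saturated, we could thus make the forced out-balls around its $K$-orbit grow both exponentially and linearly. On the other hand, two inequivalent vertices of low degree over the same closed set allow us to build a saturated closed vertex. Hence $K$ is transitive on closed embeddings of forests. Finally, we control the orientation of an arbitrary graph by attaching a tree beneath it.

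\subsection{Attaching trees and strips}

\begin{lem}\label{nosat}
No vertex $p$ with $\{p\}\le M_1$ is saturated.
\end{lem}
\begin{proof}
Suppose otherwise. By Lemma \ref{syndetic} there is $B\in\mc C_1$ such that every closed copy of $B$ in $M_1$ meets $Kp$. Embed a disjoint union of copies of $B$ as a closed set, and pick a vertex of $Kp$ from each copy. This gives arbitrarily large closed edgeless sets of saturated vertices.

Put $b=|B|$ and take $\ell>b$. Let $J_0$ be the binary tree of height $\ell$, directed away from its top vertex. Let $J_1$ have vertices $v_0,\dots,v_{2\ell+1}$, with top $v_0$ and edges $v_j\to v_{j+1}$, $v_j\to v_{j+2}$ for $j<2\ell$. Fix an acyclic $2$-orientation of $B$. For $i=0,1$, form $D_i$ by directing an edge from each free slot of $B$ to the top of a new copy of $J_i$. Peeling these copies from the bottom shows that $B\le D_i$. The set $R_i$ of sinks of $D_i$ is closed and edgeless, and all other vertices have out-degree $2$.

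Embed $D_i$ as a closed subset of $M_1$ so that the vertices of $R_i$ are saturated and none of their forced out-neighbours is in $D_i\sm R_i$. By induction upwards from $R_i$, all the directed edges of $D_i$ are forced. The copy of $B$ in $D_i$ contains some $p_i\in Kp$.

Let $\beta$ be the number of vertices reachable from $p$ by at most $\ell$ forced edges. This number is the same for $p_0$ and $p_1$. From $p_0$ we reach the top of a binary tree in at most $b$ steps, so $\beta\ge2^{\ell-b}$. From $p_1$ we cannot reach $R_1$ in $\ell$ steps, so $\beta\le|D_1|\le b+2b(2\ell+2)$. For large $\ell$ this is a contradiction.
\end{proof}

\subsection{Transitivity on forests}

In a frame, call $v$ \emph{maximal} in a finite set $T$ if $v\in T$ and $v$ is not reachable from any other vertex of $T$. Every non-empty finite $T$ has a maximal vertex. Such a vertex points to all its neighbours in $T$, and so has degree at most $2$ in $T$.

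\begin{lem}\label{forests}
If $A$ is a finite forest, then $K$ is transitive on $\Emb(A,M_1)$.
\end{lem}
\begin{proof}
By induction on $|A|$, it suffices to prove the following. Let $S$, $S\cup\{z\}$ and $S\cup\{z'\}$ be finite closed sets, where $z,z'\notin S$ have the same neighbours in $S$, and at most one such neighbour. Then $z'\in K_Sz$, where $K_S$ is the pointwise stabiliser of $S$ in $K$.

By comparing both vertices with a third, obtained by free amalgamation over $S$, we may assume that $z,z'$ are distinct and non-adjacent and that $S\cup\{z,z'\}$ is closed. Suppose $z'\notin K_Sz$. We construct a saturated closed vertex.

Add a new vertex $x$ adjacent to $z,z'$. Let $y$ be the neighbour of $z,z'$ in $S$ if there is one, and otherwise a second new vertex adjacent to $z,z'$. Now add a path $x,w_1,\dots,w_L$ with the $w_j$ new, and join each $w_j$ to one further vertex $s_j$, chosen so that:
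\begin{itemize}
\item $s_2=x$, and $s_j\in S\cup\{y\}$ for $j\ne2$;
\item each vertex of $S\cup\{y\}$ occurs at least three times among the $s_j$;
\item $s_L$ is the last vertex deleted in some peeling of $S\cup\{y\}$ down to $\varnothing$.
\end{itemize}
Each new vertex has two earlier neighbours, so we may realise this graph as a closed subset of $M_1$ over $S\cup\{z,z'\}$. We can peel off $z,z',x,w_1,\dots,w_{L-1}$ in this order, and then $S\cup\{y\}$. Hence $\{w_L\}\le M_1$.

Put $\Gamma=S\cup\{x,y,w_1,\dots,w_L\}$. In $\Gamma$, the vertices $x$ and $w_L$ have degree $2$, and all others have degree at least $3$. Take nine common neighbours of $x,y$ outside $\Gamma\cup\{z,z'\}$. For some $e\in\{z,z'\}$, at least five of them are outside $K_Se$. Let $T$ consist of $\Gamma$, $e$ and these five vertices.

Take a frame adapted to $T$, and suppose that $w_L$ does not point to both its neighbours in $\Gamma$. Then $x$ must be maximal in $\Gamma$. Also $e$ must be maximal in $\Gamma\cup\{e\}$, since $x$ has degree $3$ there. Thus $e\to x$ and $e\to y$. As $x,y$ have at most four out-edges between them, one of our five vertices, say $e'$, also points to $x$ and $y$.

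Let $Y=\scl(S\cup\{x,y\})$. By acyclicity and the maximality of $x$, no vertex of $Y$ points to $x$. So $e,e'\notin Y$, and no vertex of $Y$ has the same out-neighbours as they do. By Lemma \ref{twins}, an automorphism of the frame fixes $Y$ pointwise and sends $e$ to $e'$. As the frame is adapted, $e'\in K_Se$, a contradiction.

Therefore $w_L$ points to both its neighbours in $\Gamma$ in every frame adapted to $T$. It is thus saturated, contradicting Lemma \ref{nosat}.
\end{proof}

\subsection{Proof of Theorem \ref{M1thm}}

We may assume $A\neq\varnothing$. Let $n$ be the number of free slots of $\tau$. Form $A^+$ by adding vertices $u_1,\dots,u_n,c_0,\dots,c_n$, an edge from the $j$th free slot to $u_j$, and edges $u_j\to c_0$, $u_j\to c_j$. The new vertices form a tree $\Lambda\le A^+$. Peeling $c_1,\dots,c_n,u_1,\dots,u_n,c_0$ shows that $A\le A^+$ as well.

Suppose that $\Omega_0,\dots,\Omega_{t(\tau)}$ are distinct $K$-orbits on $\Emb(A,M_1)$. Let $W\le M_1$ consist of an edgeless set $C$ of size $n+1$, together with five vertices of degree $2$ joined to each pair from $C$. By Lemma \ref{forests}, for each $i$ and each closed embedding $\phi:\Lambda\to W$, there is $e_{i,\phi}\in\Emb(A^+,M_1)$ which extends $\phi$ and whose restriction to $A$ lies in $\Omega_i$. Take a frame adapted to a finite set containing $W$ and the images of all the $e_{i,\phi}$.

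Choose $\phi$ so that $\phi(c_0)$ is maximal in $C$, the other $\phi(c_j)$ are the remaining vertices of $C$, and each $\phi(u_j)$ points to $\phi(c_0)$ and $\phi(c_j)$. The last condition can be met because there are five candidates. This embedding is closed. Identify $\Lambda$ with its image, and write $e_i=e_{i,\phi}$. Each $u_j$ has used both its out-edges, so by induction upwards each $e_i$ preserves the orientation of $A^+$.

Put $Y=\scl(\Lambda)=\{u_1,\dots,u_n\}\cup\scl(C)$. Every vertex of $e_i(A)$ has a directed path of positive length to $c_0$, whereas no vertex of $\scl(C)$ has one. It follows that $e_i(A)$ is disjoint from $Y$, and that no vertex of $e_i(A)$ has the same out-neighbours as a vertex of $Y$. The set $Y\cup e_i(A)$ is successor-closed. Two vertices of $A$ have the same out-neighbours in $A^+$ only if they lie in the same twin class of $\tau$.

Each $e_i$ pulls the order of the frame back to an order on each twin class, and there are only $t(\tau)$ possible outcomes. Choose $i\ne i'$ with the same outcome. By Lemma \ref{twins}, some automorphism of the frame fixes $Y$ and carries $e_i$ to $e_{i'}$. As the frame is adapted, $\Omega_i=\Omega_{i'}$, a contradiction. This proves the bound.

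Every tuple lies in a finite closed set, so every $G$-orbit of tuples splits into finitely many $K$-orbits. Thus $K$ is coprecompact, and the completion of $G/K$ in the right uniformity is compact and metrisable. The uniformly continuous map $gK\mapsto g\xi$ extends to a continuous map from this completion onto $X$. Hence $X$ is metrisable. \qed

\subsection{A minimal flow with a comeagre orbit}

For an edge $\{a,b\}$ of a graph, let $N(a,b)$ be the set of common neighbours of $a$ and $b$. Let $X_\circ$ be the product, over the edges of $M_1$, of the spaces of circular orders on $N(a,b)$.

\begin{prop}\label{books}
The $G$-flow $X_\circ$ is non-trivial, metrisable and minimal, and has a comeagre orbit.
\end{prop}
\begin{proof}
Each $N(a,b)$ is infinite, so $X_\circ$ is non-trivial. We have $X_\circ=X(\mc D)$, where $\mc D$ consists of the graphs in $\mc C_1$ with a circular order on each $N(a,b)$, coded by one $5$-ary relation. Conditions (E1) and (E2) are clear. For (E3), take the free amalgam of the graphs. For each edge of the base, amalgamate the two circular orders. Every other edge has all its common neighbours on its own side of the amalgam.

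By Lemma \ref{criterion}, it remains to show that each $A^+\in\mc D$ has a closed embedding into each point of $X_\circ$. We use induction on $|A|$. Fix an acyclic $2$-orientation of $A$, and take the first vertex $v$ of a longest directed path. Let $Q$ be the twin class of $v$, or $\{v\}$ if $v$ has out-degree less than $2$. No vertex of $Q$ has an in-edge, so $A\sm Q\le A$. Embed the structure on $A\sm Q$ by induction, and extend to a closed embedding of the graph $A$.

An edge meeting $Q$ has at most one common neighbour in $A$. So we are done unless the out-neighbours of $v$ form an edge $a\to b$, and in that case only the circular order on $N(a,b)$ needs attention. In $A$, any $w\in N(a,b)\sm Q$ receives an edge from $a$ or $b$, and by acyclicity $a\to w$ in either case. Since also $a\to b$, there is at most one such $w$. By permuting the images of the vertices of $Q$, we can therefore obtain the required circular order on $N(a,b)$.
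\end{proof}

Proposition \ref{books} and Theorem \ref{LOthm} together prove Theorem \ref{main}.

Finally, let $A$ consist of an edge $\{a,b\}$ with three common neighbours $w_1,w_2,w_3$. Let $\tau$ have $a\to b$, $a\to w_1$ and $b\to w_1$, with $w_2,w_3$ pointing to both $a$ and $b$. Then $t(\tau)=2$. The stabiliser of a point of $X_\circ$ has at least two orbits on $\Emb(A,M_1)$, one for each circular order of $w_1,w_2,w_3$. So the bound of Theorem \ref{M1thm} is attained for this graph, and transitivity can fail in the presence of $4$-cycles.

\begin{thebibliography}{99}

\bibitem{AKL14} O. Angel, A. S. Kechris and R. Lyons. Random orderings and unique ergodicity of automorphism groups. \emph{J. Eur. Math. Soc.} 16 (2014), 2059--2095.

\bibitem{BMT17} I. Ben Yaacov, J. Melleray and T. Tsankov. Metrizable universal minimal flows of Polish groups have a comeagre orbit. \emph{Geom. Funct. Anal.} 27 (2017), 67--77.

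\bibitem{Bol80} B. Bollob\'as. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European J. Combin.} 1 (1980), 311--316.

\bibitem{Bol88} B. Bollob\'as. The isoperimetric number of random regular graphs. \emph{European J. Combin.} 9 (1988), 241--244.

\bibitem{Eva03} D. M. Evans. Ample dividing. \emph{J. Symbolic Logic} 68 (2003), 1385--1402.

\bibitem{EHN19} D. M. Evans, J. Hubi\v{c}ka and J. Ne\v{s}et\v{r}il. Automorphism groups and Ramsey properties of sparse graphs. \emph{Proc. Lond. Math. Soc.} 119 (2019), 515--546.

\bibitem{EHN21} D. M. Evans, J. Hubi\v{c}ka and J. Ne\v{s}et\v{r}il. Ramsey properties and extending partial automorphisms for classes of finite structures. \emph{Fund. Math.} 253 (2021), 121--153.

\bibitem{Hru93} E. Hrushovski. A new strongly minimal set. \emph{Ann. Pure Appl. Logic} 62 (1993), 147--166.

\bibitem{Kec95} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

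\bibitem{KPT05} A. S. Kechris, V. G. Pestov and S. Todor\v{c}evi\'{c}. Fra\"{i}ss\'{e} limits, Ramsey theory, and topological dynamics of automorphism groups. \emph{Geom. Funct. Anal.} 15 (2005), 106--189.

\bibitem{NR78} J. Ne\v{s}et\v{r}il and V. R\"odl. On a probabilistic graph-theoretical method. \emph{Proc. Amer. Math. Soc.} 72 (1978), 417--421.

\bibitem{NVT13} L. Nguyen Van Th\'e. More on the Kechris--Pestov--Todorcevic correspondence: precompact expansions. \emph{Fund. Math.} 222 (2013), 19--47.

\bibitem{Sul22} R. Sullivan. \emph{Aspects of the topological dynamics of sparse graph automorphism groups}. PhD thesis, Imperial College London, 2022.

\bibitem{Sul25} R. Sullivan. Flows of linear orders on sparse graphs. \emph{Comment. Math. Univ. Carolin.} 66 (2025), 87--102. Numbering as in arXiv:2406.04433.

\bibitem{Zuc16} A. Zucker. Topological dynamics of automorphism groups, ultrafilter combinatorics, and the generic point problem. \emph{Trans. Amer. Math. Soc.} 368 (2016), 6715--6740.

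\bibitem{Zuc21} A. Zucker. Maximally highly proximal flows. \emph{Ergodic Theory Dynam. Systems} 41 (2021), 2220--2240.

\end{thebibliography}

\end{document}
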